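\documentclass{article}

\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\NNNN}{\NN^\NN}
\newcommand{\oi}{\{0,1\}}
\newcommand{\oist}{\oi^\ast}
\newcommand{\oiNN}{\oi^\NN}
\newcommand{\Pioi}{\Pi^0_1}
\newcommand{\leT}{\leq_{\mathrm{T}}}
\newcommand{\nleT}{\nleq_{\mathrm{T}}}
\newcommand{\geT}{\geq_{\mathrm{T}}}
\newcommand{\gT}{>_{\mathrm{T}}}
\newcommand{\eqT}{\equiv_{\mathrm{T}}}
\newcommand{\GL}{\mathrm{GL}_1}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\rk}{\mathrm{rk}}

\usepackage{amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{A characterization of pseudojump inversion\\
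  in special r.\ b.\ $\Pi^0_1$ classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A class of reals has the Pseudojump Inversion Property, or the Join
  Property, if the real produced by the Pseudojump Inversion Theorem,
  or by the Join Theorem, can always be taken from the class.
  Jananthan and Simpson asked which special $\Pioi$ subclasses of
  $\oiNN$ have one or both of these properties, and whether the first
  is invariant under Turing degree isomorphism.  We prove that it is
  invariant, that it is equivalent to the presence of a certain kind
  of $0'$-recursive tree, and that it can be tested with one operator
  and one real.  We deduce that it implies the Join Theorem within the
  class for every real which is not low.  We also find the exact
  complexity of the classification problem.  Having the Pseudojump
  Inversion Property is $\Sigma^0_4$ complete, having both properties
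  is $\Pi^0_5$ complete, and having the Join Property is $\Pi^1_1$
  complete.
\end{abstract}

\newpage

\tableofcontents

\section{Introduction}

Friedberg's Jump Inversion Theorem has the following two classical
extensions.

\begin{thm}[Join Theorem, due to Posner and Robinson
  \protect{\cite{po-ro}}]\label{thm:join}
  If $Z\gT0$ and $A\geT Z\oplus0'$, then some real $B$ satisfies
  $A\eqT B'\eqT B\oplus0'\eqT B\oplus Z$.
\end{thm}

\begin{thm}[Pseudojump Inversion Theorem, due to Jockusch and Shore
  \protect{\cite{jo-sh-1}}]\label{thm:pjinv}
  If $e\in\NN$ and $A\geT0'$, then some real $B$ satisfies $A\eqT
  J_e(B)\eqT B\oplus0'$, where $J_e(B)=B\oplus W_e^B$.
\end{thm}

A $\Pioi$ class is \emph{special} if it is nonempty and none of its
members is recursive.  Jockusch and Soare \cite{js} observed that
Friedberg's theorem holds inside every special $\Pioi$ subclass of
$\oiNN$.  This is not so for Theorems \ref{thm:join} and
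\ref{thm:pjinv}, which led Jananthan and Simpson \cite{ja-si} to
introduce the two properties below.

\begin{dfn}
  Let $P\subseteq\NNNN$.
  \begin{enumerate}
  \item $P$ \emph{joins} a real $Z$ if for each $A\geT Z\oplus0'$ some
    $B\in P$ satisfies $A\eqT B'\eqT B\oplus0'\eqT B\oplus Z$.  It has
    the \emph{Join Property} if it joins every $Z\gT0$.
  \item $P$ has the \emph{Pseudojump Inversion Property} if for each
    $e$ and each $A\geT0'$ some $B\in P$ satisfies $A\eqT J_e(B)\eqT
    B\oplus0'$.
  \end{enumerate}
\end{dfn}

The main question of \cite{ja-si} is which special $\Pioi$ subclasses
of $\oiNN$, or equivalently which special recursively bounded
(r.\ b.)\ $\Pioi$ classes, have one or both of these properties.  So
far it has been approached through examples.  By \cite{ja-si}, both
properties hold for the $\Pioi$ classes which are Turing degree
isomorphic to the class of completions of Peano Arithmetic, and there
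is a special $\Pioi$ class with neither.  The $\Pioi$ classes of
positive measure have the Pseudojump Inversion Property by a theorem
of Nies \cite[Theorem 6.3.9]{nies-book}, but Lutz \cite[\S5]{ja-si}
noticed that they may lack the Join Property.  Inversion in Medvedev
complete classes and in classes of positive measure was also obtained
by Cenzer, LaForte and Wu \cite{clw}, and Day and Miller \cite{da-mi}
showed that $Z$ can be joined above $0'$ by an incomplete random real
exactly when $Z$ is not $K$-trivial.

Two specific problems were left open in \cite{ja-si}.  The first was
recently solved by Cintioli \cite{cintioli}, who built a special
$\Pioi$ class with the Join Property but without the Pseudojump
Inversion Property.  The second \cite[\S4]{ja-si} asks whether the
Pseudojump Inversion Property is invariant under Turing degree
isomorphism.

We solve the second problem and then treat the main question for
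arbitrary classes.  Our results are as follows.  The first three hold
for all $\Sigma^0_3$ classes $P\subseteq\NNNN$.
\begin{itemize}
\item Whether $P$ has the Pseudojump Inversion Property depends only
  on the Turing degrees of its members (Theorem \ref{thm:inv}).  This
  fails for $\Pi^0_3$ classes.
\item $P$ has the Pseudojump Inversion Property if and only if it
  contains what we call a decodable tree.  It is also necessary and
  sufficient that $J_u(B)\eqT A_0$ for some $B\in P$, where $A_0$ is
  one fixed real and $u$ is computed from an index of $P$ (Theorem
  \ref{thm:char}).
\item If $P$ has the Pseudojump Inversion Property, then $P$ joins
  every real which is not low (Theorem \ref{thm:nonlow}).  No low real
  is joined by all such $P$.
\item Among special $\Pioi$ subclasses of $\oiNN$, the index set of
  the Pseudojump Inversion Property is $\Sigma^0_4$ complete, that of
  both properties together is $\Pi^0_5$ complete, and that of the Join
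  Property is $\Pi^1_1$ complete (Theorems \ref{thm:sigma4},
  \ref{thm:pi5} and \ref{thm:pi11}).
\end{itemize}
We give no structural criterion for the Join Property alone.  By the
last result, no arithmetical or even $\Sigma^1_1$ criterion exists.

The paper is organized as follows.  In \S2 we prove the invariance
theorem.  In \S3 we prove the characterization, and in \S4 we apply it
to joins.  In \S5 we build classes which join some reals while failing
to join others.  In \S6 we use these classes to classify the index
sets.

\begin{rem}
  We adapt several known methods.  The proof of Theorem \ref{thm:inv}
  is related to Arslanov's fixed point theorem modulo Turing
  equivalence; see \cite{jlss}.  Lemma \ref{lem:operator} uses the
  coding and preservation strategies of Sacks together with true
  stages, as in \cite[Chapter VIII]{soare}.  Testing a class with a
  single real is in the spirit of the invisible degrees of Kent and
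  Lewis \cite{ke-le}.  The forcing in \S5 is a simplified form of
  Kumabe-Slaman forcing \cite{sh-sl}.
\end{rem}

We close this section with our conventions.  Notation for strings and
reals is as in \cite{ja-si}.  Reals such as $A$ and $Z$, of which only
the degree matters, are taken to be in $\oiNN$, and members of $\oiNN$
are identified with subsets of $\NN$.  Finite objects are identified
with numerical codes.  The code of a tuple is at least as large as its
components, and $(m)_0$ is the first component of $m$.  Each number is
$(m)_0$ for infinitely many $m$.  We write $\Phi_a$ for the $a$th
partial recursive functional.

We put $X'=\{e\mid\varphi_e^X(0){\downarrow}\}$, and for strings
$\sigma'=\{e\mid\varphi_{e,|\sigma|}^\sigma(0){\downarrow}\}$.  To
form the join of two strings, or of a string and a real, we first
truncate to the shorter length.  A real $X$ is \emph{low} if
$X'\leT0'$, and is $\GL$ if $X'\leT X\oplus0'$.  A $\GL$ real cannot
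compute $0'$.  So, taking $J_e(B)=B\oplus\emptyset$, we see that a
class of $\GL$ reals never has the Pseudojump Inversion Property; see
also \cite{cintioli}.

A \emph{treemap} is a map $V:\oist\to\oist$ with $V(\sigma\cat\la
i\ra)\supseteq V(\sigma)\cat\la i\ra$.  We put $V(X)=\bigcup_nV(X\res
n)$ and $[V]=\{V(X)\mid X\in\oiNN\}$.  If $V\leT0'$ then
$V(X)\oplus0'\eqT X\oplus0'$ uniformly.  We write $\Pi^0_n(0')$ for
$\Pi^0_n$ relative to $0'$.  A $\Pioi(0')$ class consists of the paths
through a $\Delta^0_2$ tree, so it is uniformly a $\Pi^0_2$ class.  In
particular $\{L\}$ is $\Pi^0_2$ for each $L\leT0'$.

\section{Turing degree isomorphism}

We say that $P$ is \emph{Turing degree embeddable} into $Q$ if each
member of $P$ is Turing equivalent to a member of $Q$.  Two classes
are \emph{Turing degree isomorphic} if each is embeddable into the
other.  Embeddings obviously preserve the Join Property.  The
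following theorem does the same for pseudojump inversion, and so
answers the question in \cite[\S4]{ja-si}.

\begin{thm}\label{thm:inv}
  Let $P\subseteq\NNNN$ have the Pseudojump Inversion Property.  If
  $P$ is Turing degree embeddable into a $\Sigma^0_3$ class
  $Q\subseteq\NNNN$, then $Q$ has the Pseudojump Inversion Property.
\end{thm}

\begin{proof}
  Write $Q=\bigcup_iR_i$ with $R_i$ uniformly $\Pi^0_2$.  For
  $k=(i,a,c)$ let
  \[
    U_k=\{B\mid\Phi_a(B)\text{ is total, }\Phi_a(B)\in R_i,\text{ and
    }\Phi_c(\Phi_a(B))=B\}.
  \]
  These classes cover $P$ and are uniformly $\Pi^0_2$.  So there are
  sets $I_k^B$, uniformly r.e.\ in $B$, such that $I_k^B=\NN$ if $B\in
  U_k$ and $I_k^B$ is finite otherwise.

  Given $e$, define an index $d$ as follows.  For $k=(i,a,c)$, the
  pair $(k,n)$ enters $W_d^B$ if either
  \begin{itemize}
  \item $n\in I_j^B$ for some $j<k$, or
  \item $n\in I_k^B$ and $n\in W_{e,|\sigma|}^\sigma$ for some initial
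    segment $\sigma$ of the possibly partial function $\Phi_a(B)$.
  \end{itemize}
  Given $A\geT0'$, take $B\in P$ with $A\eqT J_d(B)\eqT B\oplus0'$.
  Let $k=(i,a,c)$ be least with $B\in U_k$, and let $C=\Phi_a(B)$.
  Then $C\in Q$ and $C\eqT B$.  The columns of $W_d^B$ before the
  $k$th are finite, those after it are all equal to $\NN$, and the
  $k$th differs finitely from $W_e^C$.  Hence $J_e(C)\eqT J_d(B)\eqT
  A\eqT C\oplus0'$.
\end{proof}

\begin{rem}
  We cannot replace $\Sigma^0_3$ by $\Pi^0_3$.  The class
  \[
    Q=\{\la0\ra\cat X\mid0'\nleT X\}\cup\{\la1\ra\cat(0'\oplus X)\mid
    X\in\NNNN\}
  \]
  is $\Pi^0_3$ and meets every Turing degree.  Let $W_e^B=\emptyset$
  if $B(0)=0$, and $W_e^B=B'$ otherwise.  Then no $B\in Q$ satisfies
  $J_e(B)\eqT B\oplus0'$.
\end{rem}

Theorem \ref{thm:inv} lets us build examples as $\Sigma^0_3$
subclasses of $\NNNN$ and move them into $\oiNN$ afterwards.  For this
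we use the known construction behind Simpson's Embedding Lemma
\cite{extre}.

\begin{lem}\label{lem:embed}
  Let $Q\subseteq\oiNN$ be a special $\Pioi$ class, and let
  $S\subseteq\NNNN$ be a $\Sigma^0_3$ class with no recursive members.
  From indices for $Q$ and $S$ we can compute an index for a special
  $\Pioi$ subclass of $\oiNN$ which is Turing degree isomorphic to
  $Q\cup S$.
\end{lem}

\begin{proof}
  Write $S=\{B\mid\exists i\,\forall n\,\exists m\,R(i,n,B\res m)\}$
  with $R$ recursive.  Consider the reals $\la i\ra\cat(B\oplus w)$
  such that, for all $n$, $w(n)$ is the least $m$ with $R(i,n,B\res
  m)$.  They have the same degrees as the members of $S$, and they are
  the paths through a nonempty recursive tree $U\subseteq\NN^\ast$.

  Let $U_Q\subseteq\oist$ be a recursive tree whose paths are the
  members of $Q$.  Let $\lambda_0,\lambda_1,\ldots$ recursively list,
  without repetition, the minimal binary strings outside $U_Q$.  There
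  are infinitely many because $Q$ is special.  The strings
  $\lambda_{n_0}\cat\cdots\cat\lambda_{n_{k-1}}\cat\tau$ with $\la
  n_0,\ldots,n_{k-1}\ra\in U$ and $\tau\in U_Q$ form a recursive tree.
  Its paths are the members of $Q$, certain reals having a tail in
  $Q$, and the reals $\lambda_{f(0)}\cat\lambda_{f(1)}\cat\cdots\eqT
  f$ for $f$ a path through $U$.
\end{proof}

\section{Decodable trees}

In this section we characterize the Pseudojump Inversion Property.  In
the classical proof of Theorem \ref{thm:pjinv}, one alternately codes
information into $B$ and settles a $\Sigma^0_1$ question about $B$.
The coded information can be read from $B$ by anyone who knows the
answers to the earlier questions.  We shall show that every
$\Sigma^0_3$ class with the Pseudojump Inversion Property supports a
construction of this kind.

Given a finite or infinite sequence $f$ and a real $B$, we call the
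numbers $(f(n))_0$ the \emph{questions} of $f$, and the bits
$b(n)=B'((f(n))_0)$ their \emph{answers}.

\begin{dfn}[decodable trees]
  A \emph{decodable tree} in $P\subseteq\NNNN$ is a $0'$-recursive map
  $T:\NN^\ast\to\NN^\ast$, with $T(\sigma)\subsetneq T(\sigma\cat\la
  m\ra)$ for all $\sigma$ and $m$, for which there is a partial
  recursive functional $\theta$ with the following property.  For
  every $f\in\NNNN$ the real $B=T(f)=\bigcup_nT(f\res n)$ is in $P$,
  and the answers $b(n)=B'((f(n))_0)$ satisfy, for all $n$:
  \begin{itemize}
  \item[(D1)] $b(n)=1$ if and only if $(f(n))_0\in T(f\res(n+1))'$;
  \item[(D2)] $f(n)=\theta^B(b\res n)$.
  \end{itemize}
\end{dfn}

Fix a recursive function $q$ such that, for all $B$, $q(e,n)\in B'$ if
and only if $n\in W_e^B$.

\begin{lem}\label{lem:tree-pjinv}
  Let $T$ be a decodable tree.  Suppose that $f\geT0'$ and
  $(f(n))_0=q(e,n)$ for all $n$.  Then $B=T(f)$ satisfies $f\eqT
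  J_e(B)\eqT B\oplus0'$.
\end{lem}

\begin{proof}
  Here $b$ is the characteristic function of $W_e^B$.  By (D1) we have
  $B\oplus b\oplus0'\leT f$, and by (D2) we have $f\leT B\oplus
  b=J_e(B)$.  Using (D2) and (D1) in turn, $B\oplus0'$ computes
  $f(0),b(0),f(1),b(1),\ldots$, so $f\leT B\oplus0'$.
\end{proof}

For $X\in\oiNN$ we write $T_e(X)=T(f)$ where
$f(n)=(q(e,n),(X\oplus0')(n))$.  Thus
\begin{equation}\label{eq:Te}
  J_e(T_e(X))\eqT T_e(X)\oplus0'\eqT X\oplus0'.
\end{equation}
If $E\leT0'$, then by compactness the class $\{T_e(X)\mid X\subseteq
E\}$ is $\Pioi(0')$, uniformly in $e$ and an index for $E$.

To obtain a decodable tree we need a suitable pseudojump operator.  If
$\Psi:\NN^\ast\to\NN^\ast$ is monotone with respect to $\subseteq$,
let $\Psi(Y)$ be the finite or infinite sequence $\bigcup_m\Psi(Y\res
m)$.

\begin{lem}\label{lem:operator}
  From a uniformly recursive sequence $\la\Psi_k\mid k\in\NN\ra$ of
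  monotone maps we can compute an index $e$ with the following
  property.  Suppose that $B\in\NNNN$ and $k\in\NN$, and that
  $\pi\subset J_e(B)$ is a string of even length with
  $\Psi_j(J_e(B))=\Psi_j(\pi)$ for all $j<k$.  Let $D$ be the finite
  set of questions of these strings $\Psi_j(\pi)$.  Let
  $f=\Psi_k(J_e(B))$ and $b(n)=B'((f(n))_0)$.  Then for $n<|f|$:
  \begin{enumerate}
  \item $b(n)$ can be computed from $n$ with oracle $J_e(B)$;
  \item $f(n)$ can be computed from $b\res n$ with oracle $B$.
  \end{enumerate}
  The two procedures depend only on the sequence $\la\Psi_j\ra$ and on
  $k$, $\pi$ and $B'\cap D$.
\end{lem}

\begin{proof}
  We enumerate $W=W_e^B$ in stages, uniformly in $B$.  Let $W_s$ be
  the part enumerated by the end of stage $s$.  Let $\rho_s=W_s\res
  l_s$, where $l_s$ is the minimum of $s$ and the numbers which enter
  $W$ at stage $s$.  Each initial segment of $W$ is an initial segment
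  of $\rho_s$ for all large $s$.  Call $s$ \emph{true} if
  $\rho_s\subset W$.  There are infinitely many true stages, since any
  $s$ with $l_s=\min_{v\ge s}l_v$ is true.

  Let $\rho(j,x,s)$ be the shortest $\rho\subseteq\rho_s$ with
  $|\Psi_j(B\oplus\rho)|>x$, if there is one.  A \emph{marker} is a
  number $y=(j,x,t)$ such that $\rho(j,x,t)$ is defined.  Note that
  $y\ge t\ge|\rho(j,x,t)|$.  Its question is
  $q_y=(\Psi_j(B\oplus\rho(j,x,t))(x))_0$.  It is \emph{alive} at
  $s\ge t$ if $\rho(j,x,t)\subseteq\rho_v$ whenever $t\le v\le s$.

  Stage $0$.  Let $W_0=\emptyset$.

  Stage $s+1$.  Enumerate each marker $y=(j,x,t)\le s$ such that $y$
  is alive at $s$, and $q_y\in(B\res s)'$, and $y\ge|\rho(i,z,s)|$ for
  all $i<j$ and all $z$ for which $\rho(i,z,s)$ is defined.

  This ends the construction.  Let $B$, $k$, $\pi$ be as in the
  statement, with $|\pi|=2m$.  At a true stage $s$ we have
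  $|\rho(i,z,s)|\le m$ for all $i<k$ and all relevant $z$.  This gives
  the following observation.
  \begin{itemize}
  \item[$(\ast)$] Suppose that the marker $y=(j,x,t)$ is alive
    forever, $y\ge m$, and $j\le k$.  Then $\rho(j,x,t)\subset W$, so
    $q_y$ is question number $x$ of $\Psi_j(J_e(B))$.  Moreover $y\in
    W$ if and only if $q_y\in B'$.
  \end{itemize}

  For part 1, use $J_e(B)$ to find the shortest $\rho\subset W$ with
  $|\Psi_k(B\oplus\rho)|>n$, and then $t>\max(m,|\rho|)$ with
  $W_{t-1}\res|\rho|=\rho$.  The marker $y=(k,n,t)$ is alive forever,
  so $b(n)=W(y)$ by $(\ast)$.

  For part 2, we may assume by recursion that $f\res n$ has been
  computed.  Call a marker $(j,x,t)$ \emph{early} if $j<k$, or if
  $j=k$ and $x<n$.  We claim that we can decide whether an early
  marker $y$ is in $W$.  If $y<m$ we consult $\pi$, so suppose $y\ge
  m$.  We know the answers to the questions in $D$ and to those of
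  $f\res n$.  If $q_y$ is one of these questions and its answer is
  $0$, then $y\notin W$.  Otherwise, by $(\ast)$, $y$ eventually
  enters $W$ or ceases to be alive, and we wait to see which happens
  first.  This proves the claim.

  Now search for $s$ such that $\rho=\rho(k,n,s)$ is defined and every
  early marker $y<|\rho|$ in $W$ is already in $W_s$.  Any large true
  stage will do, so the search ends.  We show by induction that
  $\rho\subseteq\rho_v$ for all $v\ge s$.  Assume
  $\rho\subseteq\rho_v$, so that $\rho=\rho(k,n,v)$.  Suppose that
  $y=(j,x,t)<|\rho|$ enters $W$ at stage $v+1$.  By the choice of $s$,
  $y$ is not early.  By the last condition in the construction, $j>k$
  is impossible.  So $j=k$ and $x\ge n$.  As $y$ is alive at $v$, we
  have $\rho(k,x,t)\subseteq\rho_v$, hence $\rho\subseteq\rho(k,x,t)$,
  hence $y\ge|\rho|$, a contradiction.  Thus
  $\rho\subseteq\rho_{v+1}$.  It follows that $\rho\subset W$, so
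  $f(n)=\Psi_k(B\oplus\rho)(n)$.
\end{proof}

Fix $G\in\oiNN$ which belongs to no meager arithmetical class, and let
$A_0=G\oplus0'$.

\begin{lem}\label{lem:generic}
  If a $\Pi^0_2(0')$ class $\GG\subseteq\oiNN$ contains $G$, then
  $[V]\subseteq\GG$ for some treemap $V\leT0'$.
\end{lem}

\begin{proof}
  Write $\GG=\bigcap_nO_n$ with $O_n$ uniformly $\Sigma^0_1$ relative
  to $0'$.  Since $\GG$ is not meager, it is dense in some cylinder.
  Working inside this cylinder, use $0'$ to choose $V(\sigma)$, by
  recursion on $|\sigma|$, so that all reals extending $V(\sigma)$ lie
  in $O_{|\sigma|}$.
\end{proof}

\begin{thm}\label{thm:char}
  From an index of a $\Sigma^0_3$ class $P\subseteq\NNNN$ we can
  compute $u\in\NN$ such that the following are equivalent.
  \begin{enumerate}
  \item $P$ has the Pseudojump Inversion Property.
  \item $J_u(B)\eqT A_0$ for some $B\in P$.
  \item There is a decodable tree in $P$.
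  \end{enumerate}
\end{thm}

\begin{proof}
  For any $u$, 1 implies 2 trivially, and 3 implies 1 by
  \eqref{eq:Te}.  We define $u$ and show that 2 implies 3.

  Write $P=\bigcup_iR_i$ with $R_i$ uniformly $\Pi^0_2$.  For
  $e\in\NN$ and $k=(i,a,c)$, let $\GG_{e,k}$ be the class of
  $X\in\oiNN$ for which there is $B_X\in R_i$ with
  \[
    \Phi_a(X\oplus0')=J_e(B_X)\quad\text{and}\quad
    \Phi_c(J_e(B_X))=X\oplus0'.
  \]
  Since $\{J_e(B)\mid B\in R_i\}$ is $\Pi^0_2$, the classes
  $\GG_{e,k}$ are uniformly $\Pi^0_2(0')$.  Call $k$ \emph{valid for
    $e$} if $\GG_{e,k}=\oiNN$.  By compactness, validity is a
  $\Pi^0_2(0')$ property of $e$ and $k$.

  Let $U_{e,k}$ be the class of $Y\in\NNNN$ such that
  $\Phi_c(Y)=X\oplus0'$ for some $X\in\oiNN$, and $k$ is valid for
  $e$.  The first clause is $\Pi^0_2$.  In its presence, the second
  can be expressed using the odd half of $\Phi_c(Y)$ in place of $0'$.
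  Hence the classes $U_{e,k}$ are uniformly $\Pi^0_2$, with no oracle.

  For a finite or infinite binary sequence $X=0^{j_0}10^{j_1}1\cdots$,
  let $\widehat X=\la(j_0)_0,(j_1)_0,\ldots\ra$, with one entry for
  each $1$ in $X$.  Let $\Psi_k(Y)$ output the entries of $\widehat X$
  as they become known, where $X$ is the even half of $\Phi_c(Y)$.
  However, let it withhold entry $n$ until $Y$ has been seen to lie in
  the first $n$ of the $\Sigma^0_1$ classes whose intersection is
  $U_{e,k}$.  Thus $\Psi_k(Y)=\widehat X$ if $Y\in U_{e,k}$, and
  $\Psi_k(Y)$ is finite otherwise.  Lemma \ref{lem:operator} turns
  this sequence into an index $e^\ast$, computed from $e$.  By the
  Recursion Theorem we can compute $u$ with $J_u=J_{u^\ast}$.  From
  now on $e=u$.

  Assume 2.  Then $G$ lies in some $\GG_{u,k}$, which by Lemma
  \ref{lem:generic} includes $[V]$ for a treemap $V\leT0'$.  Composing
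  $\Phi_a$ and $\Phi_c$ with the uniform reductions between
  $X\oplus0'$ and $V(X)\oplus0'$, we get a triple which is valid for
  $u$.  Let $k=(i,a,c)$ be the least valid triple, and let $B_X$ be as
  above.  For $j<k$ the class $U_{u,j}$ is empty.  So for every
  $X\in\oiNN$, the sequence $\Psi_j(J_u(B_X))$ is finite for $j<k$,
  and $\Psi_k(J_u(B_X))=\widehat X$.

  Next we make the parameters of Lemma \ref{lem:operator} constant.
  The map $X\mapsto J_u(B_X)$ is continuous.  Hence for each $l$ the
  set of $X$ with $\sum_{j<k}|\Psi_j(J_u(B_X))|\le l$ is closed.  By
  the Baire Category Theorem this sum is bounded on some cylinder.
  Near a point of the cylinder where the sum is largest, a single
  $\pi$ serves for all $B_X$.  Within this neighborhood, near a point
  where $|B_X'\cap D|$ is largest, $B_X'\cap D$ is constant.  So there
  is $\chi\in\oist$, ending in $1$, such that the same two procedures
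  of Lemma \ref{lem:operator} work for all $B_X$ with $X\supset\chi$.

  We claim that, given $\xi\supseteq\chi$, we can use $0'$ to find
  $l\in\NN$ and an arbitrarily long string $\beta$ such that
  \begin{itemize}
  \item[$(\dagger)$] for all $X\supset\xi\cat0^l$ we have
    $\beta\subset B_X$, and each question of $\widehat\xi$ is in
    $B_X'$ if and only if it is in $\beta'$.
  \end{itemize}
  Indeed, let $X_0=\xi\cat0^\infty$.  Apply the first procedure to
  $J_u(B_{X_0})=\Phi_a(X_0\oplus0')$ to answer the questions of
  $\widehat\xi$.  Take $\beta\subset B_{X_0}$ so long that $\beta'$
  contains the questions with answer $1$.  Only finitely much of $X_0$
  was used in computing the answers and $\beta$, so any large $l$
  satisfies $(\dagger)$.  This proves the claim.

  Now define $\chi_\sigma$, $l_\sigma$ and $T(\sigma)$ for
  $\sigma\in\NN^\ast$, recursively in $0'$.  Let $\chi_{\la\ra}=\chi$.
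  Given $\chi_\sigma$, let $l_\sigma$ and $T(\sigma)$ be the $l$ and
  $\beta$ of the claim for $\xi=\chi_\sigma$, with $T(\sigma)$ longer
  than $T(\tau)$ for all $\tau\subsetneq\sigma$.  Let
  $\chi_{\sigma\cat\la m\ra}=\chi_\sigma\cat0^j\cat\la1\ra$, where
  $j\ge l_\sigma$ is least with $(j)_0=m$.

  For $f\in\NNNN$ let $X=\bigcup_n\chi_{f\res n}$.  Then $\widehat
  X=\widehat\chi\cat f$.  By $(\dagger)$ we have $T(f)=B_X\in P$, and
  (D1) holds.  The answers to the questions of $\widehat\chi$ are
  determined by $T(\la\ra)$, so they do not depend on $f$.  Therefore
  the second procedure gives (D2).
\end{proof}

\begin{rem}
  No single $u$ works for all $P$.  Suppose one did, and take a
  decodable tree $T$ in $\NNNN$.  By \eqref{eq:Te} the class
  $\{T_u(X)\mid X\in\oiNN\}$ satisfies 2, so it contains a decodable
  tree $\widetilde T$.  Choose $e$ with $W_e^B=B'$ for all $B$.  Then
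  $\{\widetilde T_e(X)\mid X\in\oiNN\}$ consists of $\GL$ reals, so it
  fails 1.  But it satisfies 2, because $B=\widetilde T_e(G)$ has
  $J_u(B)\eqT B\oplus0'\eqT A_0$.
\end{rem}

\section{From pseudojump inversion to joins}

Lutz's example shows that the Pseudojump Inversion Property does not
imply the Join Property.  We now show that the implication can fail
only at low reals.  For $P=\NNNN$, the simultaneous conclusion below
goes back to Jockusch and Shore \cite{jo-sh-2}.

\begin{thm}\label{thm:nonlow}
  Let $P\subseteq\NNNN$ be a $\Sigma^0_3$ class with the Pseudojump
  Inversion Property, and let $Z$ be a real which is not low.  For
  every $e\in\NN$ and $A\geT Z\oplus0'$ there is $B\in P$ with
  \[
    A\eqT J_e(B)\eqT B\oplus0'\eqT B\oplus Z.
  \]
  In particular, $P$ joins $Z$.
\end{thm}

\begin{proof}
  By Theorem \ref{thm:char} let $T$ be a decodable tree in $P$.  We
  define $f\leT A$ by recursion.  Given $f\res n$, put
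  $m_j=(q(e,n),A(n),j)$ and $\tau_j=T((f\res n)\cat\la m_j\ra)$.  Call
  $j$ \emph{suitable} if either
  \begin{itemize}
  \item[(a)] $q(e,n)\in\tau_j'$ and $j\notin(Z\res|\tau_j|)'$, or
  \item[(b)] $q(e,n)\notin\tau_j'$ and $j\in Z'$.
  \end{itemize}
  If no $j$ were suitable, we would have $Z'=\{j\mid
  q(e,n)\in\tau_j'\}\leT0'$.  Suitability is r.e.\ in $A$, so we may
  let $f(n)=m_j$ for the first suitable $j$ found.

  Let $B=T(f)$.  Since $f\eqT A$, Lemma \ref{lem:tree-pjinv} gives
  $A\eqT J_e(B)\eqT B\oplus0'$, and hence $B\oplus Z\leT A$.  It
  remains to compute $f$ from $B\oplus Z$.  Given $b\res n$, we obtain
  $f(n)=m_j$ from (D2).  We then search for the least $t$ such that
  $q(e,n)\in(B\res t)'$ or $j\in(Z\res t)'$.  In case (a), the search
  ends with $t\le|\tau_j|$, only the first alternative holds, and
  $b(n)=1$.  In case (b), we have $b(n)=0$ by (D1), and the search
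  ends with the second alternative.  Either way we learn $b(n)$ and
  can continue.
\end{proof}

Every nonrecursive low real is an exception for some $P$, by the next
lemma.  (Of course no class joins a recursive real.)

\begin{lem}\label{lem:SL}
  Let $L$ be low and nonrecursive.  Then $S_L=\{L\oplus C\mid
  C\in\NNNN\}$ is a $\Pi^0_2$ class with no recursive members.  It has
  the Pseudojump Inversion Property, and it joins every $Z\nleT L$.
  If $Z\leT L$, then no $B\in S_L$ satisfies $B'\eqT B\oplus Z$.
\end{lem}

\begin{proof}
  The first sentence is clear.  For the second, relativize Theorems
  \ref{thm:join} and \ref{thm:pjinv} to $L$ and use $L'\eqT0'$.  For
  the third, note that $B\oplus Z\eqT B$.
\end{proof}

\section{Classes which join selectively}

This section supplies the classes needed for the lower bounds in \S6.
To keep a class from joining $Y$, we shall make $B\oplus Y$ a $\GL$
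real for each of its members $B$.  We first construct the class to be
used as $Q$ in Lemma \ref{lem:embed}.  The method is that of Martin
and Pour-El \cite{mpe}; compare \cite[\S6]{ja-si}.

\begin{lem}\label{lem:Q}
  There are a special $\Pioi$ class $Q\subseteq\oiNN$ and a
  $0'$-recursive map $N:\oist\times\NN\to\oist$, with
  $N(\eta,e)\supseteq\eta$, such that for all $B\in Q$ and all
  $Y\in\oiNN$ extending $N(\eta,e)$,
  \[
    e\in(B\oplus Y)'\quad\text{if and only if}\quad e\in(B\oplus
    N(\eta,e))'.
  \]
\end{lem}

\begin{proof}
  Assign the pairs $(\eta,e)$ to the levels $l\in\NN$ by a recursive
  bijection.  We build recursive treemaps $V_s$.  The level $l$ of
  $(\eta,e)$ keeps a string $\eta_l$.

  Stage $0$.  Let $V_0$ be the identity, and let $\eta_l=\eta$.

  Stage $s+1$.  Look for the least $l\le s$ for which there are
  $\sigma\in\oi^l$ and binary strings $\rho\supseteq\sigma$ and
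  $\eta^\ast\supseteq\eta_l$, of length at most $s$, with
  $e\notin(V_s(\sigma)\oplus\eta_l)'$ but
  $e\in(V_s(\rho)\oplus\eta^\ast)'$.  If there is one, it \emph{acts}:
  replace $\eta_l$ by $\eta^\ast$, and let
  $V_{s+1}(\sigma\cat\nu)=V_s(\rho\cat\nu)$ for all $\nu$.  All other
  values of $V_s$ are retained.

  Once the levels below $l$ have stopped acting, $l$ acts at most once
  for each $\sigma\in\oi^l$.  So $V=\lim_sV_s$ exists, as does the
  final value $N(\eta,e)$ of $\eta_l$.  The class
  $Q=[V]=\bigcap_s[V_s]$ is nonempty and $\Pioi$.

  Suppose $e\in(V(X)\oplus Y)'$ with $Y\supset N(\eta,e)$.  Then
  $e\in(V(X\res l)\oplus N(\eta,e))'$, since otherwise some level $\le
  l$ would act at every large stage.  This proves the equivalence.  If
  $B=V(X)$ were recursive, we could choose $e$ so that $e\in(C\oplus
  Y)'$ if and only if $C\ne B$.  Applying the implication just proved
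  to another member of $Q$ extending $V(X\res l)$, we would get
  $e\in(B\oplus Y)'$, which is false.  So $Q$ is special.
\end{proof}

A binary string $\eta$ \emph{decides} $e$ if $e\in\eta'$ or no binary
$\tau\supseteq\eta$ has $e\in\tau'$.  A real in $\oiNN$ is
\emph{$1$-generic} if each $e$ is decided by one of its initial
segments.  We use the following standard facts; see \cite{jo-gen}.  A
$1$-generic real is nonrecursive and $\GL$, and the join of any two
distinct columns of it is $1$-generic.  If $Y_0\oplus Y_1$ is
$1$-generic, then every real recursive in both $Y_0$ and $Y_1$ is
recursive.

\begin{lem}\label{lem:H}
  There are a treemap $H\leT0'$ and a $0'$-recursive map
  $F:\NN^\ast\to\NN^\ast$, with $F(\sigma)\supseteq\sigma$, such that
  the following hold for all $X\in\oiNN$.
  \begin{enumerate}
  \item $H(X\res(e+1))$ decides $e$, for each $e$.
  \item $H(X)\oplus H(X^\ast)$ is $1$-generic for each $X^\ast\ne X$.
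  \item $B\oplus H(X)$ is $\GL$ for each $B\in Q$.
  \item If $B\supset F(\sigma)$ and $e\le|\sigma|$, then
    $e\in(B\oplus H(X))'$ if and only if $e\in(F(\sigma)\oplus
    H(X))'$.
  \end{enumerate}
\end{lem}

\begin{proof}
  To \emph{settle} $e$ for a pair of strings means to extend both so
  that $e$ is in the jump of their join, if this is possible, and
  otherwise to leave them alone.  This can be done with $0'$.  Values
  of $H$ are only ever extended to binary strings.

  Let $H(\la\ra)=\la\ra$.  Given $H$ on $\oi^n$, start with the
  $2^{n+1}$ strings $H(\nu)\cat\la i\ra$ and extend them finitely many
  times, as follows.  First extend each to decide $n$.  Next settle
  each $e\le n$ for each ordered pair of distinct strings.  Next
  replace each string $\eta$ by $N(\eta,n)$.  Finally, let $\sigma$ be
  the $n$th member of $\NN^\ast$.  Starting with $\tau=\sigma$, go
  through our strings $\eta$ and all $e\le|\sigma|$, each time
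  settling $e$ for the current pair $(\tau,\eta)$.  Let $F(\sigma)$ be
  the final $\tau$, and let the final strings $\eta$ be the values of
  $H$ on $\oi^{n+1}$.

  Parts 1, 2 and 4 hold by construction.  For $B\in Q$, Lemma
  \ref{lem:Q} shows that $e\in(B\oplus H(X))'$ if and only if
  $e\in(B\oplus H(X\res(e+1)))'$.  Since $X\leT H(X)\oplus0'$, part 3
  follows.
\end{proof}

We fix $Q$, $H$ and $F$ from now on, and we let $L=H(0^\infty)$.  This
real is $1$-generic and low.  Since $L\leT0'$, if $B\oplus L$ is $\GL$
then so is $B$.  In particular all members of $Q$ are $\GL$.

The next class joins every real outside a countable union of compact
sets, but joins no member of $[H]$.

\begin{lem}\label{lem:Sstar}
  There are a $\Pi^0_2$ class $S_\ast\subseteq\NNNN$ with no recursive
  members and uniformly $\Pioi(0')$ classes $C_c\subseteq\oiNN$,
  $c\in\NN$, with the following properties.
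  \begin{enumerate}
  \item $B$ and $B\oplus H(X)$ are $\GL$ for all $B\in S_\ast$ and
    $X\in\oiNN$.
  \item $S_\ast$ joins every $Z\in\oiNN\setminus\bigcup_cC_c$.
  \item Every recursive member of $C_c$ is isolated in $C_c$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Let $S_\ast$ consist of the reals $B=\bigcup_n\sigma_n$, where
  $\sigma_0=\la\ra$ and $\sigma_{n+1}=F(\sigma_n\cat\la m_n\ra)$ for
  some numbers $m_n$.  With $0'$ we can read the $m_n$ and $\sigma_n$
  from $B$, or else discover that $B\notin S_\ast$.  So $S_\ast$ is
  $\Pioi(0')$, and part 1 follows from part 4 of Lemma \ref{lem:H}.
  If $B\in S_\ast$ were recursive, that same part would fail for an
  $e$ such that $e\in(C\oplus Y)'$ if and only if $C\ne B$.

  Let $F=\lim_tF_t$ be a recursive approximation.  Choose $h\leT0'$ so
  that, for $t\ge h(j)$, $F_t$ agrees with $F$ on all strings
  $\sigma\cat\la(j,a)\ra$ with $a\in\oi$ and $\sigma$ of code at most
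  $j$.  Let
  \[
    C_c=\{Z\in\oiNN\mid\text{there is no }j\ge c\text{ with
    }\varphi_j^Z(0){\downarrow}>h(j)\}.
  \]

  For part 2, let $Z\notin\bigcup_cC_c$ and $A\geT Z\oplus0'$.  Given
  $\sigma_n$, use $A$ to find $j$, at least the code of $\sigma_n$,
  with $\varphi_j^Z(0){\downarrow}>h(j)$.  Put $m_n=(j,A(n))$.  The
  resulting $B$ is recursive in $A$, and $A\leT B\oplus0'\eqT B'$.
  Given $\sigma_n$, the oracle $B\oplus Z$ reads $m_n=(j,A(n))$,
  computes $t=\varphi_j^Z(0)$, and finds
  $\sigma_{n+1}=F_t(\sigma_n\cat\la m_n\ra)$.  Hence $A\leT B\oplus
  Z$, and all four degrees are equal.

  For part 3, let $R\in C_c$ be recursive.  Choose $j\ge c$ so that
  $\varphi_j^Z(0)$ is the least $n$ with $Z(n)\ne R(n)$.  Then every
  other member of $C_c$ differs from $R$ at some $n\le h(j)$.
\end{proof}

The remaining reals will be joined by forcing.  For the rest of this
section let $\la Y_i\ra$ be a sequence in $\oiNN$ whose jumps $Y_i'$
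are uniformly recursive in $0'$.

We regard each natural number as a pair $(\xi,m)\in\oist\times\NN$,
with \emph{tag} $\xi$ and \emph{value} $m$.  It is \emph{$Z$-marked}
if $\xi\subset Z$.  A \emph{condition} is a pair
$p=(\sigma,\zeta)\in\NN^\ast\times\oist$.  A string or real
\emph{obeys} $p$ if it extends $\sigma$ and all of its entries beyond
$\sigma$ have tags extending $\zeta$.  We say that $p$ \emph{decides
  $e$ over $Y$} if either $e\in(\sigma\oplus Y)'$ or no string $\tau$
obeying $p$ has $e\in(\tau\oplus Y)'$.  In that case, for every $B$
obeying $p$, we have $e\in(B\oplus Y)'$ if and only if
$e\in(\sigma\oplus Y)'$.

\begin{dfn}[successors]
  Given $p=(\sigma,\zeta)$, $e$ and $i$, let $M$ be the set of strings
  $\tau$ obeying $p$ with $e\in(\tau\oplus Y_i)'$.  Let $K$ be the
  class of $X\in\oiNN$ such that every $\tau\in M$ has an $X$-marked
  entry beyond $\sigma$.  This class is $\Pioi$ relative to $Y_i$, so
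  $0'$ can tell which of the following cases holds.

  Case 1: $K=\emptyset$.  By compactness, a fixed $Y_i$-recursive
  search finds a finite $M_0\subseteq M$ such that for each $X$ some
  $\tau\in M_0$ has no $X$-marked entry beyond $\sigma$.  The
  \emph{$(e,i)$-successors} of $p$ are the conditions $(\tau,\zeta)$
  with $\tau$ a $\subseteq$-minimal member of $M_0$.

  Case 2: $K\ne\emptyset$.  The \emph{$(e,i)$-successors} of $p$ are
  the conditions $(\sigma\cat\la(\xi,0)\ra,\xi)$ such that
  $\xi\supseteq\zeta$ and no member of $M$ obeys $(\sigma,\xi)$.
\end{dfn}

In both cases every $(e,i)$-successor decides $e$ over $Y_i$.

\begin{dfn}[rounds and runs]
  A \emph{task} is a triple $(a,s,I)$, where $a\in\oi$, $s\in\NN$, and
  $I$ is a nonempty finite set of indices.  Tasks are coded by
  positive integers.  A \emph{round} from $(\sigma,\zeta)$ with task
  $m=(a,s,I)$ is a finite sequence of conditions obtained as follows.
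  First pass to $(\sigma\cat\la(\xi,m)\ra,\xi)$, where $\xi$ extends
  $\zeta$ by one bit; the new entry is called the \emph{header}.  Then
  take an $(e,i)$-successor for each $e\le s$ and $i\in I$, in
  lexicographic order.  The round is \emph{$Z$-faithful} if the second
  coordinates of its conditions are initial segments of $Z$, and the
  header is its only new $Z$-marked entry of positive value.

  A \emph{run} is an infinite sequence of rounds, with tasks
  $(a_n,s_n,I_n)$ where $s_0<s_1<\cdots$, such that round $n$ leads
  from $p_n=(\sigma_n,\zeta_n)$ to $p_{n+1}$, and
  $p_0=(\la\ra,\la\ra)$.  Its \emph{product} is $B=\bigcup_n\sigma_n$
  and its \emph{limit} is $\bigcup_n\zeta_n$.
\end{dfn}

The product obeys every $p_n$, and $p_{n+1}$ decides each $e\le s_n$
over each $Y_i$ with $i\in I_n$.

\begin{lem}\label{lem:runs}
  \begin{enumerate}
  \item If $\zeta\subset Z$ and $Z\nleT Y_i$ for all $i\in I$, then
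    there is a $Z$-faithful round from $(\sigma,\zeta)$ with task
    $(a,s,I)$.
  \item A run with product $B$ is recursive in $B\oplus0'$.  Given a
    sequence of requirements on runs, uniformly decidable from the run
    and $0'$, the products of the runs meeting all of them uniformly
    form a $\Pioi(0')$ class.
  \item The product $B$ of a run is nonrecursive and $\GL$.  If $Y$ is
    $\GL$ and each $e$ is decided over $Y$ by some $p_n$, then
    $B\oplus Y$ is $\GL$.
  \item Let $A\geT Z\oplus0'$.  Suppose that a run is recursive in
    $A$, that its rounds are $Z$-faithful, and that $A\leT\la a_n\mid
    n\in\NN\ra$.  Then its product satisfies $A\eqT B'\eqT
    B\oplus0'\eqT B\oplus Z$.
  \end{enumerate}
\end{lem}

\begin{proof}
  1. Choose the tag of the header along $Z$.  In Case 1, choose a
  successor with no new $Z$-marked entry.  In Case 2, we have
  $K\ne\{Z\}$ because $Z\nleT Y_i$, so there is $X\in K$ with $X\ne
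  Z$.  Take $\xi\subset Z$ extending the current second coordinate,
  with $\xi\not\subset X$.  An entry whose tag extends $\xi$ is not
  $X$-marked.  Since $X\in K$, this $\xi$ yields a successor, and its
  new entry has value $0$.

  2. At each step of a run, the strings to which we may pass are
  pairwise incomparable.  With $0'$ we can decide whether a given real
  extends one of them, and if so which.  Thus $B\oplus0'$ either
  reconstructs the unique run with product $B$, or finds at a finite
  stage that there is none.  The failure of a requirement is also
  found at a finite stage.

  3. If $B$ were recursive, choose $e$ so that $e\in(C\oplus Y)'$ if
  and only if $C\ne B$.  No condition obeyed by $B$ decides this $e$
  over any $Y_i$, a contradiction.  Next, any question about $B'$ can
  be put as a question $e\in(B\oplus Y)'$ whose answer does not depend
  on $Y$.  It is answered by any round with $s_n\ge e$, so $B$ is
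  $\GL$ by part 2.  Finally, under the hypothesis on $Y$, the oracle
  $B\oplus Y\oplus0'$ computes the run and $Y'$.  It can therefore
  find $p_n$ deciding $e$ over $Y$, and so compute $(B\oplus Y)'$.

  4. The $Z$-marked entries of $B$ of positive value are exactly the
  headers.  So $A\leT\la a_n\mid n\in\NN\ra\leT B\oplus Z\leT A$.  By
  parts 2 and 3 we also have $A\leT B\oplus0'\eqT B'$, and
  $B\oplus0'\leT A$.
\end{proof}

The reconstruction in part 2 also applies to finite strings.  Hence
$Z\oplus0'$ can decide whether a given condition ends a $Z$-faithful
round from $p$ with a given task.

\section{Index sets}

Let $\la P_x\mid x\in\NN\ra$ be a standard enumeration of the $\Pioi$
subclasses of $\oiNN$.  The statement that $P_x$ is special is
$\Pi^0_3$.  Completeness below refers to many-one reducibility.

For each lower bound we build, uniformly in a parameter $x$, a
$\Sigma^0_3$ class $S$ with no recursive members.  Lemma
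\ref{lem:embed} converts $Q\cup S$ into a special $\Pioi$ subclass of
$\oiNN$ with the same degrees.  By Theorem \ref{thm:inv} this
conversion affects neither property, so it is enough to examine $Q\cup
S$.  We also use the fact that every $\Sigma^0_4$ predicate of $x$ has
the form ``$E_{x,m}$ is infinite for some $m$,'' with $E_{x,m}$
uniformly recursive in $0'$.

\begin{thm}\label{thm:sigma4}
  The set of $x$ such that $P_x$ is special and has the Pseudojump
  Inversion Property is $\Sigma^0_4$ complete.
\end{thm}

\begin{proof}
  By the proof of Theorem \ref{thm:char}, $P_x$ has the property if
  and only if some $k$ is valid for $u$.  Validity is $\Pi^0_2(0')$,
  that is, $\Pi^0_3$.  So the set is $\Sigma^0_4$.

  For hardness, fix a decodable tree $T$ in $S_L$, by Lemma
  \ref{lem:SL} and Theorem \ref{thm:char}.  Let
  $S=\bigcup_{e,m}\{T_e(X)\mid X\subseteq E_{x,m}\}$.  If some
  $E_{x,m}$ is infinite, then every degree above $0'$ contains
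  $X\oplus0'$ for some $X\subseteq E_{x,m}$.  So $S$ has the
  Pseudojump Inversion Property by \eqref{eq:Te}.  Otherwise every
  member of $Q\cup S$ is $\GL$ or recursive in $0'$.  Then inversion
  fails for $J_e(B)=B\oplus\emptyset$ and $A=0''$.
\end{proof}

\begin{thm}\label{thm:pi5}
  The set of $x$ such that $P_x$ is special and has both the
  Pseudojump Inversion Property and the Join Property is $\Pi^0_5$
  complete.
\end{thm}

\begin{proof}
  By Theorem \ref{thm:nonlow}, $P_x$ has both properties if and only
  if it has the first and joins every nonrecursive $Z\leT0'$.  The
  statement that $Z=\Phi_d(0')$ is total and nonrecursive is $\Pi^0_3$
  in $d$.  For such a $Z$, consider the $X\in\oiNN$ for which some
  $B\in P_x$ satisfies $X\oplus0'\eqT B'\eqT B\oplus0'\eqT B\oplus Z$.
  Fixing indices for the reductions, we write this class as a union of
  uniformly $\Pi^0_2(0')$ classes $\GG_k$.  If $P_x$ joins $Z$, then
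  by Lemma \ref{lem:generic} some $\GG_k$ includes $[V]$ for a treemap
  $V\leT0'$.  The converse holds because $V(A)\oplus0'\eqT A$ for
  $A\geT0'$.  By compactness, ``$V$ is a total treemap and
  $[V]\subseteq\GG_k$'' is $\Pi^0_2(0')$ in the indices.  So ``$P_x$
  joins $Z$'' is $\Sigma^0_4$, and our set is $\Pi^0_5$.

  For hardness, write a given $\Pi^0_5$ predicate as $\forall
  d\,\forall i\,R(x,d,i)$ with $R$ in $\Sigma^0_4$.  Replacing $R$ by
  its conjunction over all pairs with code at most that of $(d,i)$, we
  may assume that for each $x$ it holds either for all $(d,i)$ or for
  only finitely many.  Express $R(x,d,i)$ as ``$E_{x,d,i,m}$ is
  infinite for some $m$.''

  Let $Y_j$ be the $j$th column of $L$.  Let $S_{d,i,m}$ be the class
  of products of runs which, together with their limit $Z$, satisfy
  the following for all $n$.
  \begin{itemize}
  \item $\Phi_d(L)(n){\downarrow}=Z(n)$.
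  \item The $n$th task is $(a_n,n,\{j\le n+1\mid j\ne i\})$.
  \item $a_{2n}=0'(n)$, and $a_{2n+1}=0$ unless $n\in E_{x,d,i,m}$.
  \item Among the conditions which end a $Z$-faithful round from $p_n$
    with the $n$th task, $p_{n+1}$ is the one of least code.
  \end{itemize}
  Since $L$ is low, these classes are uniformly $\Pioi(0')$ by Lemma
  \ref{lem:runs}.  Let $S=S_L\cup\bigcup_{d,i,m}S_{d,i,m}$.  By Lemma
  \ref{lem:SL}, $S$ has the Pseudojump Inversion Property and joins
  every $Z\nleT L$.

  Suppose that $R(x,d,i)$ always holds.  Let $Z=\Phi_d(L)\in\oiNN$ be
  nonrecursive, and let $A\geT0'$.  At most one column of $L$ computes
  $Z$, so we can choose $i$ with $Z\nleT Y_j$ for all $j\ne i$.  Take
  $m$ with $E_{x,d,i,m}$ infinite, and code $A$ into the bits
  $a_{2n+1}$ with $n\in E_{x,d,i,m}$.  Then $\la a_n\mid
  n\in\NN\ra\eqT A$.  By parts 1 and 4 of Lemma \ref{lem:runs}, the
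  corresponding run exists and its product witnesses the Join Theorem
  for $Z$ and $A$.  So $S$ has the Join Property.

  Suppose instead that $R(x,d,i)$ holds for only finitely many
  $(d,i)$.  Choose $j$ different from all of these $i$.  We check that
  no $B\in Q\cup S$ satisfies $0''\eqT B'\eqT B\oplus Y_j$.  For $B\in
  S_L$ this is Lemma \ref{lem:SL}.  For $B\in Q$ it holds because
  $B\oplus L$ is $\GL$.  Let $B\in S_{d,i,m}$.  If $i\ne j$, then
  $B\oplus Y_j$ is $\GL$ by part 3 of Lemma \ref{lem:runs}.  If $i=j$,
  then $E_{x,d,i,m}$ is finite, so the run is recursive in $0'$ and
  $B\oplus Y_j\leT0'$.  Thus $Q\cup S$ does not join the nonrecursive
  real $Y_j$.
\end{proof}

Without pseudojump inversion, the quantifier over all reals $Z$ cannot
be eliminated.

\begin{thm}\label{thm:pi11}
  The set of $x$ such that $P_x$ is special and has the Join Property
  is $\Pi^1_1$ complete.
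\end{thm}

\begin{proof}
  In the Join Property the witness $B$ is recursive in $A$, so the set
  is $\Pi^1_1$.  For hardness, let $\prec$ be a recursive linear
  ordering of $\NN$.  We shall build $S$ uniformly so that $Q\cup S$
  has the Join Property if and only if $\prec$ is a well-ordering.
  This suffices, by the usual normal form for $\Pi^1_1$ sets
  \cite[Chapter 16]{rogers}.

  We use runs for the sequence $Y_\nu=H(\nu\cat0^\infty)$,
  $\nu\in\oist$.  By part 1 of Lemma \ref{lem:H} the jumps $Y_\nu'$
  are uniformly recursive in $0'$.  The idea is that a round can deal
  with all $\nu\in\oi^s$ but one.  We constrain the omitted strings by
  means of $\prec$, so that a descending sequence yields a real $X$
  whose initial segments are almost never omitted.

  \emph{Bounds for rounds.}  The statement that $p$ decides $e$ over
  $Y$ is a Boolean combination of two questions about $Y'$, computed
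  from $p$ and $e$.  So by part 1 of Lemma \ref{lem:H} there is a
  recursive function $r(p,s)$, exceeding the code of $p$, such that
  for $e\le s$ the truth of ``$p$ decides $e$ over $H(X)$'' depends
  only on $X\res r(p,s)$.

  Let $Z\in\oiNN$, $t>s\ge1$ and $\alpha\in\oi^s$.  Call $(\alpha,t)$
  \emph{adequate} for $Z$ and $s$ if the following holds.  For each
  $a\in\oi$, and each condition $(\sigma,\zeta)$ of code at most $s$
  with $\zeta\subset Z$, some $Z$-faithful round from $(\sigma,\zeta)$
  with task $(a,s,\oi^s\setminus\{\alpha\})$ ends in a condition $p$
  with $r(p,s)\le t$.  Adequacy is decidable from $Z\oplus0'$.  Let
  $g_Z(s)$ be the least $t$ for which some $(\alpha,t)$ is adequate,
  if there is one, and let $\alpha_Z(s)$ be the first such $\alpha$.

  A nonrecursive $Z$ is computed by at most one $Y_\nu$ with
  $\nu\in\oi^s$, by part 2 of Lemma \ref{lem:H}.  So by part 1 of
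  Lemma \ref{lem:runs}, $g_Z(s)$ is defined for all nonrecursive $Z$.
  By part 3 of Lemma \ref{lem:Sstar}, the set $\{Z\in C_c\mid
  g_Z(s){\downarrow}\}$ therefore arises from $C_c$ by removing
  isolated points, so it is compact.  On this set $g_Z(s)$ is a
  locally constant function of $Z$.  Hence there are nondecreasing
  functions $\bar g_c$ such that
  \begin{equation}\label{eq:bound}
    g_Z(s)\le\bar g_c(s)\quad\text{whenever }Z\in C_c\text{ and
    }g_Z(s){\downarrow}.
  \end{equation}
  We do not need to compute these functions.

  \emph{The class $S$.}  For $\nu\in\oist$ let $\rk(\nu)=(y)_0$, where
  $y$ is the position of the last $1$ in $\nu$, and let $\rk(\nu)=0$
  if there is no $1$.  Let $S_c$ be the class of products of runs with
  limit $Z\in C_c$ and tasks of the form
  $(a_n,s_n,\oi^{s_n}\setminus\{\alpha_n\})$, where
  $\alpha_n\in\oi^{s_n}$, such that for all $n$:
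  \begin{itemize}
  \item[(i)] $g_Z(s_n){\downarrow}\le s_{n+1}$, with equality if $n$
    is even;
  \item[(ii)] $r(p_{n+1},s_n)\le g_Z(s_n)$;
  \item[(iii)] $\rk(\alpha_n)\preceq\rk(\alpha_{n+2})$.
  \end{itemize}
  For each $n$, the conjunction of these is decidable from the run and
  $0'$.  So the $S_c$ are uniformly $\Pioi(0')$.  Let
  $S=S_\ast\cup\bigcup_cS_c$.  This is a $\Sigma^0_3$ class with no
  recursive members.

  Case 1: $\prec$ is a well-ordering.  Let $Z\gT0$ and $A\geT
  Z\oplus0'$.  By Lemma \ref{lem:Sstar} we may assume that $Z\in C_c$
  for some $c$.  Write $g=g_Z$ and
  \[
    w(s)=\bigl(\rk(\alpha_Z(s)),\ \rk(\alpha_Z(g(s)))\bigr),
  \]
  and order such pairs coordinatewise by $\preceq$.  Call $s$
  \emph{terminal} if there is no $t\ge g(g(s))$ with $w(s)\preceq
  w(t)$.  By Ramsey's Theorem, in any infinite sequence of pairs from
  a well-ordering some term is $\preceq$ a later term.  If there were
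  infinitely many terminal numbers, a sufficiently sparse sequence of
  them would contradict this.  So we can fix $s_0\ge1$ greater than
  all terminal numbers and greater than the code of $p_0$.

  Let $s_{2n+1}=g(s_{2n})$, and let $s_{2n+2}$ be the least $t\ge
  g(s_{2n+1})$ with $w(s_{2n})\preceq w(t)$.  Let
  $\alpha_n=\alpha_Z(s_n)$ and $a_n=A(n)$.  These sequences are
  recursive in $A$ and satisfy (i) and (iii).  Suppose that $p_n$ has
  code at most $s_n$ and that $\zeta_n\subset Z$.  By adequacy, $A$
  can find a $Z$-faithful round from $p_n$ with the $n$th task which
  satisfies (ii).  Then $p_{n+1}$ has code at most $s_{n+1}$, so we
  can continue.  The product of this run is in $S_c$, and part 4 of
  Lemma \ref{lem:runs} applies to it.  Hence $S$ has the Join
  Property.

  Case 2: $\prec$ has an infinite descending sequence.  Choose
  $X=\{y_0<y_1<\cdots\}$ so that $(y_0)_0\succ(y_1)_0\succ\cdots$ and
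  $y_{i+1}\ge\bar g_c(\bar g_c(y_i))$ for all $c\le i$.  The real
  $Y=H(X)$ is $1$-generic, hence nonrecursive and $\GL$.  We claim
  that $B\oplus Y$ is $\GL$ for all $B\in Q\cup S$, so that $Q\cup S$
  does not join $Y$.  For $B\in Q\cup S_\ast$ this is part of Lemmas
  \ref{lem:H} and \ref{lem:Sstar}.  Let $B\in S_c$ be the product of a
  run with limit $Z$.  We make two observations.
  \begin{itemize}
  \item For infinitely many $k$, $X$ has no element in
    $[s_k,g_Z(s_k))$.  Indeed, let $n$ be even with $s_n>y_c$, and
    suppose $s_n\le y_i<g_Z(s_n)=s_{n+1}$.  Then $i>c$, so
    $y_{i+1}\ge\bar g_c(\bar g_c(s_n))\ge g_Z(s_{n+1})$ by
    \eqref{eq:bound}.  Thus one of $k=n$ and $k=n+1$ works.
  \item For all large $k$, $\alpha_k\ne X\res s_k$.  Indeed, for
    $s>y_0$ we have $\rk(X\res t)\prec\rk(X\res s)$ for all large $t$.
    So by (iii), equality cannot hold for infinitely many $k$ of the
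    same parity.
  \end{itemize}
  Given $e$, take $k$ as in both observations with $s_k\ge e$, and let
  $\nu=X\res s_k$.  Since $\nu\ne\alpha_k$, the condition $p_{k+1}$
  decides $e$ over $Y_\nu$.  The reals $X$ and $\nu\cat0^\infty$ agree
  below $g_Z(s_k)$, hence by (ii) below $r(p_{k+1},s_k)$.  So
  $p_{k+1}$ decides $e$ over $Y$.  By part 3 of Lemma \ref{lem:runs},
  $B\oplus Y$ is $\GL$.  This proves the claim and the theorem.
\end{proof}

\begin{rem}
  The classes $Q\cup S$ in the last proof consist of $\GL$ reals, so
  none of them has the Pseudojump Inversion Property.  Each recursive
  well-ordering therefore gives an example of the kind first found by
  Cintioli \cite{cintioli}, and the index set of all such examples is
  $\Pi^1_1$ complete.
\end{rem}

\begin{thebibliography}{99}

\bibitem{clw} D. Cenzer, G. LaForte and G. Wu, $\Pi^0_1$ classes and
  pseudojump operators, \emph{J. Logic Comput.} 19 (2009), 77--87.

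\bibitem{cintioli} P. Cintioli, A special $\Pi^0_1$ class with the
  Join Property but without pseudojump inversion, arXiv:2609.37480,
  2026.

\bibitem{da-mi} A. R. Day and J. S. Miller, Cupping with random sets,
  \emph{Proc. Amer. Math. Soc.} 142 (2014), 2871--2879.

\bibitem{ja-si} H. R. Jananthan and S. G. Simpson, Pseudojump
  inversion in special r.\ b.\ $\Pi^0_1$ classes, arXiv:2102.06135,
  2021.

\bibitem{jo-gen} C. G. Jockusch, Jr., Degrees of generic sets, in
  \emph{Recursion Theory: its Generalisations and Applications},
  London Math. Soc. Lecture Note Ser. 45, Cambridge University Press,
  1980, 110--139.

\bibitem{jlss} C. G. Jockusch, Jr., M. Lerman, R. I. Soare and
  R. M. Solovay, Recursively enumerable sets modulo iterated jumps and
  extensions of Arslanov's completeness criterion, \emph{J. Symbolic
    Logic} 54 (1989), 1288--1323.

\bibitem{jo-sh-1} C. G. Jockusch, Jr.\ and R. A. Shore, Pseudo jump
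  operators I: the r.e.\ case, \emph{Trans. Amer. Math. Soc.} 275
  (1983), 599--609.

\bibitem{jo-sh-2} C. G. Jockusch, Jr.\ and R. A. Shore, Pseudo-jump
  operators II: transfinite iterations, hierarchies and minimal
  covers, \emph{J. Symbolic Logic} 49 (1984), 1205--1236.

\bibitem{js} C. G. Jockusch, Jr.\ and R. I. Soare, $\Pi^0_1$ classes
  and degrees of theories, \emph{Trans. Amer. Math. Soc.} 173 (1972),
  33--56.

\bibitem{ke-le} T. Kent and A. E. M. Lewis, On the degree spectrum of
  a $\Pi^0_1$ class, \emph{Trans. Amer. Math. Soc.} 362 (2010),
  5283--5319.

\bibitem{mpe} D. A. Martin and M. B. Pour-El, Axiomatizable theories
  with few axiomatizable extensions, \emph{J. Symbolic Logic} 35
  (1970), 205--209.

\bibitem{nies-book} A. Nies, \emph{Computability and Randomness},
  Oxford University Press, 2009.

\bibitem{po-ro} D. B. Posner and R. W. Robinson, Degrees joining to
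  $0'$, \emph{J. Symbolic Logic} 46 (1981), 714--722.

\bibitem{rogers} H. Rogers, Jr., \emph{Theory of Recursive Functions
    and Effective Computability}, McGraw-Hill, 1967.

\bibitem{sh-sl} R. A. Shore and T. A. Slaman, Defining the Turing
  jump, \emph{Math. Res. Lett.} 6 (1999), 711--722.

\bibitem{extre} S. G. Simpson, An extension of the recursively
  enumerable Turing degrees, \emph{J. London Math. Soc.} 75 (2007),
  287--297.

\bibitem{soare} R. I. Soare, \emph{Recursively Enumerable Sets and
    Degrees}, Springer, 1987.

\end{thebibliography}

\end{document}
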